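# Exact deflection of light and Gaussian accumulation of images around a BTZ-ModMax black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the light-bending problem of the BTZ-ModMax black hole for arbitrary mass, charge $q$, ModMax parameter $\gamma$ and negative cosmological constant. We first prove that no stationary, axisymmetric $(2+1)$-dimensional black hole obeying the null energy condition can turn back an ingoing light ray outside its horizon. The weak-deflection formulas in the literature therefore do not describe rays of this geometry. We replace them by exact expressions, made of two convergent series and one Gamma-function integral, and obtain the strong-deflection expansion to all orders. The bending angle diverges as the square root of a logarithm. An exterior source has exactly one image for each winding number, and the images approach their limit as a Gaussian in that number. Three successive images determine $q^2e^{-\gamma}$ in the limit of large winding, independently of the mass, the cosmological constant and the positions of source and observer. The Gaussian law persists under rotation and under short-range corrections to the metric.

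## I. Introduction

Nonlinear electrodynamics (NLED) offers a controlled way of asking how departures from Maxwell's theory affect black holes (BHs). The ModMax theory [1] does this with one dimensionless parameter $\gamma$. The Bañados-Teitelboim-Zanelli (BTZ) BH [2] is a convenient testing ground, and its ModMax counterpart was constructed in Ref. [3].

The geodesics of the neutral BTZ BH are elementary [4], but charge adds a logarithm to the metric. Soroushfar et al. [5] reported that they knew no analytic solution in that case, and Hendi et al. [6] simulated the trajectories. More recently, Rbah et al. [7] studied charged BTZ BHs with additional matter and found in numerical examples that the formal photon orbit lies behind the horizon.

Two approximation schemes dominate the theory of gravitational lensing. Gibbons and Werner [8] obtained weak deflection angles from the Gauss-Bonnet theorem (GBT), and Ishihara et al. [9] extended this method to finite distances. Bozza [10] showed that a photon sphere produces a logarithmically divergent angle and a geometric sequence of images. Upadhyay et al. [11] applied the GBT to charged massive BTZ BHs. Kala [12] treated the BTZ-ModMax BH and obtained a truncated expansion beginning with $-2m_0/(b\sqrt{-\Lambda})$, where $b$ is the impact parameter. Pandey et al. [13] added a homogeneous plasma and remarked that the full bending integral requires numerical evaluation. The calculations in Refs. [12, 13] expand about a straight line that arrives from infinity and returns there.

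In this paper we show that no such ray exists in the BH exterior, and we compute the bending of the rays that do exist. The main results are the capture theorem of Section III C, the exact angles (13)–(15) and (19), the expansion (22), and the image laws (26) and (27). To our knowledge the lensing results are also new for the ordinary charged BTZ BH, $\gamma=0$.

We build on two groups of earlier ideas. Hoyos and Koroteev [14] related the null energy condition (NEC) to the radial behavior of the local speed of light in static holographic geometries, and Cunha, Berti and Herdeiro [15] related it to the stability of light rings. Our orbit equation is, for bound rays, that of the Toda oscillator, whose period was approximated by Oppo and Politi [16]. The idea of finding such a period from its Laplace transform is due to Rothe [17]; see also Ref. [18]. For lensing we also need unbound orbits and incomplete arcs.

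Section II describes the spacetime. Section III treats null geodesics, their capture and the optical curvature. Section IV derives the deflection and the images, and Section V concludes.

## II. BTZ-ModMax BH Spacetime

### A. Field equation for ModMax NLED theory

In three dimensions the pseudoscalar invariant is absent. The ModMax Lagrangian is then $\mathcal F\cosh\gamma-|\mathcal F|\sinh\gamma$, with $\mathcal F=F_{\mu\nu}F^{\mu\nu}/4$. Near an electric background it equals $e^\gamma\mathcal F$, so small electromagnetic perturbations propagate on the null cones of the metric. The solution of Ref. [3] is

$$
ds^2=-\psi\,dt^2+\frac{dr^2}{\psi}+r^2d\phi^2,\qquad
\psi=-m_0-\Lambda r^2-2q^2e^{-\gamma}\ln\frac r{r_0}. \tag{1}
$$

We take $\Lambda=-1/\ell^2$ and $q\ne0$, and define

$$
Q=|q|e^{-\gamma/2},\qquad r_*=r_0e^{-m_0/(2Q^2)},\qquad w=2\ln\frac r{r_*},\qquad z_0=\frac{r_*^2}{Q^2\ell^2}. \tag{2}
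$$

The metric function becomes

$$
\psi=Q^2\,(z_0e^w-w). \tag{3}
$$

### B. Horizon Structure

Horizons solve $we^{-w}=z_0$, so they exist precisely when $z_0\le1/e$. In terms of the real branches of the Lambert function they lie at

$$
w_-=-W_0(-z_0)\le1\le w_+=-W_{-1}(-z_0).
$$

In particular, $w>1$ throughout the BH exterior. For $z_0>1/e$ the singularity is naked.

## III. Null Geodesics

### A. Geodesic equations and Effective Potential

A ray with energy $E$ and angular momentum $L$ obeys $\dot\phi=L/r^2$ and

$$
\dot r^2=E^2-L^2V,\qquad V=\frac{\psi}{r^2}=\frac1{\ell^2}\Big(1-\frac{we^{-w}}{z_0}\Big). \tag{4}
$$

With $b=|L|/E>0$, the orbit equation is

$$
\Big(\frac{dw}{d\phi}\Big)^2=4Q^2D(w),\qquad D(w)=w-ze^w,\qquad z=z_0\Big(1-\frac{\ell^2}{b^2}\Big). \tag{5}
$$

Apart from the angular scale $Q$, all parameters have combined into the single number $z$.

### B. Photon orbit and possible types of trajectories

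The only critical point of $V$ is a minimum at $w=1$. It is a stable photon orbit when the singularity is naked, and it never lies in a BH exterior. There $V$ increases strictly from $0$ to $1/\ell^2$, which leaves three types of nonradial ray.

1. For $b>\ell$ we have $z>0$. The ray has a largest radius, at $w_a=-W_{-1}(-z)$, and does not reach infinity.
2. For $b=\ell$ the ray is the spiral $r=r_*\exp[Q^2(\phi-\phi_*)^2/2]$, with $\phi_*$ constant.
3. For $b<\ell$ we have $z<0$. A ray from infinity crosses both horizons and turns at $w_p=-W_0(-z)<0$. In the analytic extension it then emerges in another asymptotic region.

For a naked singularity, rays with $b<\ell$ also turn at $w_p$, and they return to the same infinity.

A plasma of frequency $\omega_p$ adds $-\psi\omega_p^2$ to $\dot r^2$. If $\omega_p^2\propto r^{-j}$ with $j\le2$, then $\psi\omega_p^2\propto Vr^{2-j}$ also increases outward in the BH exterior. There is again no distance of closest approach outside the horizon. This includes the homogeneous plasma of Ref. [13].

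### C. Stability and capture of Null Geodesics

The absence of a potential barrier has a general cause. Consider any stationary, axisymmetric exterior,

$$
ds^2=dx^2-N^2dt^2+C^2(d\phi-\Omega\,dt)^2,\qquad x>x_0, \tag{6}
$$

where $N>0$, $C>0$ and $\Omega$ are smooth functions of $x$. Define the potentials $H_\pm=N/C\pm\Omega$, as in Ref. [15] up to a sign, and the null vectors $k_\pm=\partial_t\pm H_\pm\partial_\phi$. We assume only that

$$
R_{\mu\nu}k_\pm^\mu k_\pm^\nu\ge0,\qquad \int_{x_0}^{x}\frac{dx}{N^2}=\infty. \tag{7}
$$

The first condition follows from the NEC and Einstein's equations for any $\Lambda$. The second holds at a nondegenerate horizon, where $N=O(x-x_0)$. It also holds at a degenerate one, where $x_0=-\infty$ and $N\to0$.

Let $h_{ab}$ be the metric on a surface of constant $x$, let $K_{ab}=h'_{ab}/2$, and let $K$ be its trace. These surfaces are flat, so

$$
R_{ab}=-K'_{ab}+2K_{ac}K^c{}_b-KK_{ab}.
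$$

Write $k=k_+$, $n=k_-$ and $Y=NCH_+'$. Then

$$
h(k,n)=-2N^2,\qquad h^{ab}=-\frac{k^an^b+n^ak^b}{2N^2},\qquad k'=\frac{Y}{2N^2}(k-n).
$$

Differentiating $h(k,k)=0$ gives $K_{ab}k^ak^b=-Y$. The expression for $h^{ab}$ gives $K_{ab}k^an^b=-N^2K$ and $K_{ac}K^c{}_bk^ak^b=-KY$. Differentiating $K_{ab}k^ak^b=-Y$ then gives

$$
K'_{ab}k^ak^b=-Y'+\frac{Y^2}{N^2}-KY.
$$

The terms containing $K$ cancel in $R_{ab}k^ak^b$. Reflecting $\phi$ treats $k_-$ in the same way, so $Y_\pm=NCH'_\pm$ satisfy

$$
Y_\pm'=\frac{Y_\pm^2}{N^2}+R_{\mu\nu}k_\pm^\mu k_\pm^\nu. \tag{8}
$$

We now apply the usual focusing argument for a Riccati equation. By (7), each $Y_\pm$ is nondecreasing. If $Y_\pm(x_1)<0$, then $Y_\pm<0$ for all $x<x_1$, and there $(1/|Y_\pm|)'\ge1/N^2$. Hence

$$
\frac1{|Y_\pm(x_1)|}\ge\int_x^{x_1}\frac{dx}{N^2}
$$

for every $x<x_1$, which contradicts (7). Therefore $H_\pm'\ge0$ everywhere.

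A future-directed ray has $E-\Omega L>0$, and for $\pm L\ge0$ it obeys

$$
N^2\dot x^2=\big(E-|L|H_\pm\big)\big(E-\Omega L+|L|N/C\big). \tag{9}
$$

The second factor is positive, and the first cannot decrease as $x$ decreases. This proves the following statement.

**Capture theorem.** *Under conditions (7), a light ray that moves inward at one point continues inward to the horizon. No assumption on the rotation, the asymptotics or the type of matter is needed.*

A circular null orbit requires $Y_\pm=0$. Since $Y_\pm$ is nonnegative and nondecreasing, it must then vanish all the way to the horizon, as happens for the extremal rotating BTZ BH. Isolated photon orbits, whether stable or unstable, are thus excluded. By contrast, stationary, axisymmetric, nonextremal, asymptotically flat BHs in four dimensions always have light rings [19].

### D. Gaussian Optical Curvature

We return to the metric (1). Its optical metric is $dl^2=dr^2/\psi^2+r^2d\phi^2/\psi$. With primes now denoting $d/dr$, the exact Gaussian curvature satisfies

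$$
\mathcal K=\frac{\psi\psi''}2-\frac{\psi'^2}4=\frac{Q^2(3-w)}{\ell^2}-\frac{Q^4(1+w)}{r^2},\qquad
\mathcal K'=-\frac{2Q^2\psi}{r^3}. \tag{10}
$$

At the horizon $\mathcal K=-\psi'^2/4\le0$. Hence $\mathcal K<0$ throughout the exterior.

The geodesic curvature $\kappa$ of a circle of constant $r$ obeys

$$
\kappa\,dl=\frac{\psi-r\psi'/2}{\sqrt\psi}\,d\phi=\frac{Q^2(1-w)}{\sqrt\psi}\,d\phi. \tag{11}
$$

This tends to zero as $r\to\infty$, whereas the derivation in Ref. [12] uses the flat-space limit $d\phi$.

To see the consequence, let $\Psi$ be the angle between a ray and the outward radial direction, so that $\sin\Psi=b\sqrt V$. Apply the GBT to the region bounded by a ray from a source $S$ to an observer $O$, the two outward radial lines, and the circle at infinity. The interior angles are $\Psi_S$, $\pi-\Psi_O$ and two right angles, so

$$
-\iint\mathcal K\,dS=\Psi_O-\Psi_S .
$$

The azimuth $\Phi$ swept by the ray has dropped out. The curvature integral therefore does not give the deflection angle, and $\Phi$ must be found from Eq. (5).

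## IV. Deflection of Light

### A. Exact bending angle

The deflection angle is $\Phi-\pi$ in the usual convention, or $\Phi+\Psi_O-\Psi_S$ in that of Ref. [9]. In either case $\Phi$ is the only nonelementary quantity.

For $z<1/e$ and $z\ne0$, let $w_p=-W_0(-z)$. Let $w_a=-W_{-1}(-z)$ if $z>0$, and $w_a=\infty$ if $z<0$. Define

$$
F(w,z)=\int_{w_p}^w\frac{dv}{\sqrt{D(v)}},\qquad G(w,z)=\int_w^{w_a}\frac{dv}{\sqrt{D(v)}},\qquad P(z)=F+G. \tag{12}
$$

Equation (5) gives

$$
2Q\Phi=\begin{cases}
|G(w_S,z)-G(w_O,z)|&\text{with no turning point},\\
G(w_S,z)+G(w_O,z)&\text{through the outer turning point},\\
2P(z)&\text{from infinity to infinity}.
\end{cases} \tag{13}
$$

**Incomplete arcs.** Let $w>0$ and $\rho=|z|e^w/w$, and suppose first that $\rho<1$. On the complex circle $|v|=w$ we have $|ze^v/v|\le\rho$. By Rouché's theorem, $D$ has exactly one zero inside this circle. That zero is $w_p$, because $D(-w)<0<D(w)$.

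Cut the disc along $[w_p,w]$ and take $\sqrt D$ positive on the upper edge of the cut. Cauchy's theorem gives

$$
F=-\frac12\int v^{-1/2}\Big(1-\frac{ze^v}{v}\Big)^{-1/2}dv,\qquad v=we^{i\vartheta},\quad 0<\vartheta<2\pi .
$$

The binomial series converges uniformly on this path, as does the power series of each $e^{nv}$. For half-odd $p$ we have $-\frac12\int v^{p-1}dv=w^p/p$. With $c_n=4^{-n}\binom{2n}n$, termwise integration yields

$$
\boxed{F(w,z)=\sum_{n=0}^\infty c_nz^n\,\frac{w^{1/2-n}}{\tfrac12-n}\;{}_1F_1\!\big(\tfrac12-n;\tfrac32-n;nw\big).} \tag{14}
$$

Estimating on the circle bounds the $n$th term by $\pi\sqrt w\,\rho^n$. The error after $M$ terms is thus at most $\pi\sqrt w\,\rho^M/(1-\rho)$. In particular, $F=2\sqrt w+O(z)$ at fixed $w$.

For $z>0$, the condition $\rho<1$ is just $D(w)>0$. It holds at every exterior point of the ray except the turning point, where $G=0$.

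The remaining exterior case is $z<0$ with $\rho\ge1$. Then $ve^{-v}/|z|\le1$ for all $v\ge w>1$, and expansion in this quantity gives

$$
G(w,z)=\sum_{n=0}^\infty(-1)^nc_n\,\frac{\Gamma\big(n+1,(n+\frac12)w\big)}{(n+\frac12)^{n+1}\,|z|^{n+1/2}}. \tag{15}
$$

The terms alternate and decrease to zero, so the error is smaller than the first omitted term.

**Complete arcs.** We find $P$ from its Mellin transform. For $z>0$, set $P=0$ when $z>1/e$ and integrate over $z$ first. For $\operatorname{Re}s>0$, with $\mathrm B$ the Beta function,

$$
\int_0^\infty z^{s-1}P\,dz=\mathrm B(s,\tfrac12)\int_0^\infty w^{s-1/2}e^{-sw}dw=\sqrt\pi\,g(s),\qquad g(s)=\Gamma(s)\,s^{-s-1/2}. \tag{16}
$$

This step is Rothe's method [17]. Stirling's formula gives

$$
g(s)=\sqrt{2\pi}\,\frac{e^{-s}}s\,\big[1+O(1/s)\big],\qquad|\arg s|\le\tfrac{3\pi}4. \tag{17}
$$

For $z<0$ the transform in $|z|$ has no strip of convergence. We therefore split $P$ into the contributions of $v>0$ and $v<0$. The same calculation gives their separate transforms,

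$$
\begin{aligned}
M_1(s)&=\mathrm B(s,\tfrac12-s)\,\Gamma(s+\tfrac12)\,s^{-s-1/2},&&0<\operatorname{Re}s<\tfrac12,\\
M_2(s)&=\mathrm B(\tfrac12-s,\tfrac12)\,\Gamma(s+\tfrac12)\,(-s)^{-s-1/2},&&-\tfrac12<\operatorname{Re}s<0 .
\end{aligned} \tag{18}
$$

All the double integrals converge absolutely in the stated ranges. Continue $M_1$ and $M_2$ to the upper half-plane, where $-s=e^{-i\pi}s$. The reflection formula gives

$$
M_1=\frac{\sqrt\pi\,g(s)}{\cos\pi s},\qquad M_2=i\sqrt\pi\,e^{i\pi s}\tan(\pi s)\,g(s),\qquad M_1+M_2=\sqrt\pi\,e^{i\pi s}g(s).
$$

The turning points are simple, so the functions being transformed are smooth at the $z$ considered and Mellin inversion holds pointwise. By (17), each inversion contour can be moved to the imaginary axis. We indent it at the origin, to the right for $g$ and $M_1$ and to the left for $M_2$.

Near the origin $M_2=O(|s|^{-1/2})$, while $M_1$ and $\sqrt\pi g$ equal $\sqrt\pi s^{-3/2}+O(|s|^{-1/2}|\ln s|)$. The integral of $s^{-3/2}$ along the right-indented axis vanishes. We may therefore subtract this term and shrink the indentations. Combining the two conjugate half-axes gives one formula for both signs of $z$:

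$$
\boxed{P(z)=\frac1{\sqrt\pi}\operatorname{Im}\int_0^{i\infty}\Big[\Gamma(s)\,s^{-s-1/2}z^{-s}-s^{-3/2}\Big]ds .} \tag{19}
$$

Here $\arg z=-\pi$ for $z<0$, and the integral converges conditionally for $0<z<1/e$. Together with $G=P-F$ and the spiral at $z=0$, Eqs. (13)–(15) and (19) give the bending of every exterior ray and of every ray from infinity to infinity.

For rays from infinity to infinity we may also use $D$ as the integration variable. Since $dD/dw=1+|z|e^w=1+W_0(|z|e^D)$,

$$
\Phi=\frac1Q\int_0^\infty\frac{dD}{\sqrt D\,\big[1+W_0(|z|e^D)\big]}. \tag{20}
$$

Thus $\Phi$ increases strictly from $0$ to $\infty$ as $b$ goes from $0$ to $\ell$.

The solution also covers a plasma with $\omega_p^2=k_0/r^2$. One uses $b^2=(L^2+k_0)/E^2$ in Eq. (5) and multiplies $\Phi$ by $|L|/\sqrt{L^2+k_0}$.

### B. Strong deflection to all orders

The critical impact parameter is $b=\ell$, that is, $z=0$. For $|z|<1/e$ write

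$$
|z|=ae^{-a},\qquad a=-W_{-1}(-|z|),
$$

and set $\nu=0$ for $z>0$ and $\nu=1$ for $z<0$. By (17) and Jordan's lemma, the path in (19) can be rotated to $\arg s=3\pi/4$. Substituting $s=\sigma/a$ gives

$$
P=\sqrt{\frac a\pi}\,\operatorname{Im}\int_0^{\infty e^{3\pi i/4}}\Big[\Gamma(1+\epsilon)\,\sigma^{-\epsilon}e^{i\pi\nu\epsilon}e^\sigma-1\Big]_{\epsilon=\sigma/a}\frac{d\sigma}{\sigma^{3/2}}. \tag{21}
$$

Expand $\Gamma(1+\epsilon)\sigma^{-\epsilon}e^{i\pi\nu\epsilon}$ in $\epsilon$ through order $M$, holding $\sigma$ fixed. For $|\sigma|\le\sqrt a$ the remainder is $O\big(|\epsilon|^{M+1}(1+|\ln\sigma|)^{M+1}\big)$, which contributes $O(a^{-M-1})$ to the integral. For $|\sigma|>\sqrt a$ and large $a$, the first term in the bracket equals $s^{3/2}g(s)z^{-s}$ and is $O(e^{-|\sigma|/2})$ by (17). Its tail, like the tails of the Taylor terms, is smaller than any power of $1/a$.

The individual terms follow from

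$$
\int_0^{\infty e^{3\pi i/4}}\sigma^{k-3/2-\epsilon}e^\sigma d\sigma=e^{i\pi(k-1/2-\epsilon)}\,\Gamma(k-\tfrac12-\epsilon),
$$

where for $k=0$ the subtraction in (21) supplies the analytic continuation. With $[\epsilon^k]$ denoting a Taylor coefficient, we obtain for every $M$

$$
\boxed{
\begin{aligned}
P(z)&=\sqrt a\,\Big[\sum_{k=0}^Mp_k\,a^{-k}+O(a^{-M-1})\Big],\\
p_k&=\frac{(-1)^{k+1}}{\sqrt\pi}\,[\epsilon^k]\;\Gamma(1+\epsilon)\,\Gamma(k-\tfrac12-\epsilon)\cos\big((1-\nu)\pi\epsilon\big).
\end{aligned}} \tag{22}
$$

Since $\ln[\Gamma(1+\epsilon)\Gamma(\frac12-\epsilon)/\sqrt\pi]=2\epsilon\ln2+\pi^2\epsilon^2/3+O(\epsilon^3)$, the first coefficients are

$$
p_0=2,\qquad p_1=2\ln2,\qquad p_2=2\ln2-(\ln2)^2+\chi,\qquad
\chi=\begin{cases}\pi^2/12,&z>0,\\-\pi^2/6,&z<0.\end{cases} \tag{23}
$$

In the last two cases of (13) the swept angle therefore diverges as

$$
\Phi\sim\frac{2e^{\gamma/2}}{|q|}\sqrt{\ln\frac1{|1-\ell^2/b^2|}},\qquad b\to\ell .
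$$

This is slower than the logarithmic divergence at a photon sphere [10]. The winding takes place at large radius, where the logarithm in the metric dominates the mass term.

We shall need the inverse of (22). Suppose that $z\to0$ and $P(z)=2X+O(|z|^\delta)$ for some $\delta>0$. Squaring gives $X^2=a+2\ln2+(2\ln2+\chi)/a+O(a^{-2})$, and hence

$$
a=X^2-2\ln2-\frac{2\ln2+\chi}{X^2}+O(X^{-4}).
$$

Substitution into $|z|=ae^{-a}$ yields

$$
|z|=4X^2e^{-X^2}\Big[1+\frac{\chi}{X^2}+O(X^{-4})\Big]. \tag{24}
$$

For rays from infinity to infinity this holds with $X=Q\Phi/2$.

### C. Images of an exterior source

Place a static source and a static observer at finite radii outside the BH. We count only rays that remain in the exterior and are not reflected at infinity.

Let $r_>=\max(r_S,r_O)$ and $b_{\max}=V(r_>)^{-1/2}$. As $b$ rises from $0$ to $b_{\max}$, the rays without a turning point sweep angles from $0$ to a finite value $\Phi_c$. As $b$ falls from $b_{\max}$ to $\ell$, the rays through the outer turning point sweep angles from $\Phi_c$ to infinity, by (14) and (22). The angle is continuous along this family because the turning point is simple. Every $\Phi\ge0$ is therefore attained.

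Uniqueness follows from the Gauss-Bonnet argument of Ref. [8]. For $\Phi=0$ the ray is radial. Two distinct rays with the same $\Phi>0$ would be graphs $r(\phi)$ with common endpoints in the universal cover. Between consecutive intersections they would bound a disc with two positive interior angles $\alpha_1$ and $\alpha_2$. The GBT would give $\iint\mathcal K\,dS=\alpha_1+\alpha_2>0$, contradicting $\mathcal K<0$. *There is exactly one image for each winding number.*

Fix a sense of rotation, and let $\phi_0$ be the azimuthal separation of source and observer in that sense. The $n$th image has $\Phi_n=\phi_0+2\pi n$. When $\Phi_n>\Phi_c$, it is determined by the exact lens equation

$$
Q\Phi_n=P(z_n)-\tfrac12\big[F(w_S,z_n)+F(w_O,z_n)\big]. \tag{25}
$$

The right side is bounded when $z$ stays away from zero, so $z_n\to0^+$. Since $F=2\sqrt w+O(z)$, Eq. (24) applies and gives

$$
\boxed{1-\frac{\ell^2}{b_n^2}=\frac4{z_0}X_n^2e^{-X_n^2}\Big[1+\frac{\pi^2}{12X_n^2}+O(n^{-4})\Big],\qquad X_n=\frac{Q\Phi_n+\sqrt{w_S}+\sqrt{w_O}}2 .} \tag{26}
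$$

The observer sees this image at an angle $\theta_n$ from the outward radial direction, where $\sin\theta_n=b_n\sqrt{V(r_O)}$. The limit $\theta_\infty$ lies strictly between $0$ and $\pi/2$, because $0<\ell^2V<1$. Consequently

$$
\Delta_n\equiv\theta_n-\theta_\infty=\tfrac12\tan\theta_\infty\,\Big(1-\frac{\ell^2}{b_n^2}\Big)\big[1+O(z_n)\big].
$$

Successive $X_n$ differ by $\pi Q$. Taking the second difference of $\ln\Delta_n$, we find

$$
\boxed{\ln\frac{\Delta_n^2}{\Delta_{n-1}\Delta_{n+1}}=2\pi^2q^2e^{-\gamma}\Big(1+\frac1{X_n^2}\Big)+O(n^{-4}).} \tag{27}
$$

The limit $2\pi^2q^2e^{-\gamma}$ does not depend on $m_0$, $\Lambda$, $r_0$ or the positions. For a geometric sequence of images the same limit is zero.

As a check, let $Q\to0$ with $m_0>0$ in the leading factor of (26). We have $Q\sqrt w\to\sqrt{m_0}$, $\sqrt{w_S}-\sqrt{w_O}\to0$ and $r_*^2e^{(w_S+w_O)/2}=r_Sr_O$. The factor becomes

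$$
\frac{4m_0\ell^2}{r_Sr_O}\,e^{-\sqrt{m_0}\,\Phi_n}.
$$

This is the large-winding result of the neutral BTZ orbit $1/r=\sqrt{(\ell^{-2}-b^{-2})/m_0}\,\cosh(\sqrt{m_0}\,\phi)$.

### D. Rotation and other charged BTZ solutions

The travel time of a ray through its outer turning point $r_a$ is

$$
T=b\Phi+I(b),\qquad I(b)=\sum_{i=S,O}\int_{r_i}^{r_a}\sqrt{1-b^2V}\,\frac{dr}\psi .
$$

Differentiation gives $dI/db=-\Phi$, and so $dT/d\Phi=b$. Also $I(b)$ tends to the finite value $I(\ell)$ by monotone convergence. Using (22), we obtain

$$
T=\ell\Phi+I(\ell)+O\big(z\sqrt{\ln(1/z)}\big). \tag{28}
$$

The rotating solution is obtained from (1) by the boost

$$
\tilde\phi=\phi\cosh\beta+\frac t\ell\sinh\beta,\qquad \tilde t=t\cosh\beta+\ell\phi\sinh\beta,
$$

after which $\tilde\phi$ is taken to be the $2\pi$-periodic coordinate [20]. By (28), a ray that sweeps $\pm\Phi$ in the static coordinates sweeps

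$$
\pm e^{\pm\beta}\Phi+\frac{I(\ell)}\ell\sinh\beta+O(z^{1/2})
$$

in $\tilde\phi$. The derivative of this angle with respect to $\Phi$ tends to $\pm e^{\pm\beta}$, so each sufficiently large winding number again gives one image. Equation (24) applies with $X$ advancing in steps of $\pi Qe^{\mp\beta}$. The observer's motion changes the sky angle by a smooth map with nonzero derivative, which cancels in the limit below. For the two senses of rotation,

$$
\lim_{n\to\infty}\ln\frac{\Delta_n^2}{\Delta_{n-1}\Delta_{n+1}}=2\pi^2q^2e^{-\gamma}e^{\mp2\beta}, \tag{29}
$$

where $q$ is the charge of the static seed. The two sequences together determine $q^2e^{-\gamma}$ and $\beta$.

Finally, consider a smooth static metric $-A\,dt^2+dr^2/B+r^2d\phi^2$ with $B>0$ and $0<A<r^2/\ell^2$ for $r\ge\min(r_S,r_O)$. Suppose that

$$
A-\psi,\qquad r(A-\psi)',\qquad B/A-1
$$

are all $O(r^{-2\delta})$ for some $\delta>0$. The orbit equation is (5) with $D$ replaced by $(B/A)(w+f-ze^w)$, where $f=(\psi-A)/Q^2$.

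For large $w$, define $u>1$ by $ue^{-u}=(w+f)e^{-w}$. Then $u-w$ and $du/dw-1$ are $O(e^{-\delta w})$, and $w+f-ze^w=e^{w-u}D(u)$. Hence

$$
2Q\,|d\phi|=\frac{J(u)\,|du|}{\sqrt{D(u)}},\qquad J=1+O(e^{-\delta u}),
$$

with $J$ independent of $z$.

Let $z\to0^+$ and split the integral of $(J-1)/\sqrt D$ at $u=a/2$. Below this point $ze^u\le ae^{-a/2}$. That part therefore differs from the convergent integral $\int^\infty(J-1)u^{-1/2}du$ by an amount exponentially small in $a$. The part above is $O(e^{-\delta a/2}P)$, which is also exponentially small. The portion of the ray at bounded radius contributes a constant plus $O(z)$.

Thus $Q\Phi=P(z)+\text{const}+O(z^{\delta'})$ for some $\delta'>0$. The rays with $b\to\ell^+$ obey (26) and (27) with $X_n$ shifted by a constant. Even the coefficient $\pi^2/12$ is unchanged.

## V. Summary and conclusions

We have determined the bending of light by the BTZ-ModMax BH without a weak-field approximation. The identity (8) shows that the NEC prevents any stationary, axisymmetric BH in three dimensions from turning back an ingoing ray in its exterior. For the BTZ-ModMax metric, the Gauss-Bonnet boundary term at infinity also vanishes. The weak-deflection expansion of Ref. [12] must therefore be replaced, and Eqs. (13)–(15) and (19) provide the replacement.

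The BH still forms infinitely many images, one for each winding number. The high-order images come from rays that travel outward, wind at large radius and fall back. Their deflection grows as the square root of a logarithm, and their positions converge as a Gaussian whose rate is fixed by $q^2e^{-\gamma}$. This behavior depends only on the long-range logarithm in the metric, and rotation splits the rate as in Eq. (29).

The metric contains $q$ and $\gamma$ only through $q^2e^{-\gamma}$, so lensing determines $\gamma$ only if the charge is known independently. The large-winding error estimates hold at fixed parameters, and we have not shown them to be uniform as $q\to0$. For a homogeneous plasma we have proved capture but have not evaluated the bending integral.

## References

[1] I. Bandos, K. Lechner, D. Sorokin and P. K. Townsend, Phys. Rev. D **102**, 121703 (2020).

[2] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69**, 1849 (1992).

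[3] B. Eslam Panah, *Thermodynamics and thermal stability of BTZ-ModMax black holes* (2024).

[4] N. Cruz, C. Martínez and L. Peña, Class. Quantum Grav. **11**, 2731 (1994).

[5] S. Soroushfar et al., *A study of geodesic motion in a (2+1)-dimensional charged BTZ black hole*, arXiv:1512.08449.

[6] S. H. Hendi et al., *Simulation of geodesic trajectory of charged BTZ black holes in massive gravity*, arXiv:2002.01302.

[7] M. A. Rbah, S. Saoud, R. Sammani, E. H. Saidi and R. Ahl Laamara, *Optics and thermodynamics of charged BTZ black holes with exotic matter sources*, arXiv:2608.18566.

[8] G. W. Gibbons and M. C. Werner, Class. Quantum Grav. **25**, 235009 (2008).

[9] A. Ishihara, Y. Suzuki, T. Ono, T. Kitamura and H. Asada, Phys. Rev. D **94**, 084015 (2016).

[10] V. Bozza, Phys. Rev. D **66**, 103001 (2002).

[11] S. Upadhyay et al., *Weak deflection angle, greybody bound and shadow for charged massive BTZ black hole*, arXiv:2303.02132.

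[12] S. Kala, *Propagation of massless particles around a BTZ-ModMax black hole*, arXiv:2501.15999.

[13] R. Pandey, S. Kala, A. Abebe, H. Nandan and G. G. L. Nashed, *Light deflection and greybody bound around a BTZ-ModMax black hole in plasma medium*, arXiv:2605.05264.

[14] C. Hoyos and P. Koroteev, *On the null energy condition and causality in Lifshitz holography*, arXiv:1007.1428.

[15] P. V. P. Cunha, E. Berti and C. A. R. Herdeiro, Phys. Rev. Lett. **119**, 251102 (2017).

[16] G. L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985).

[17] F. Rothe, J. Reine Angew. Math. **355**, 129 (1985).

[18] S. Foschi, G. Mingari Scarpello and D. Ritelli, Meccanica **39**, 357 (2004).

[19] P. V. P. Cunha and C. A. R. Herdeiro, *Stationary black holes and light rings*, arXiv:2003.06445.

[20] C. Martínez, C. Teitelboim and J. Zanelli, Phys. Rev. D **61**, 104013 (2000).
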